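# Boundary Critical Exponents and Tunneling Amplitudes of the Hard-Wall Bose Gas without Assuming Conformal Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive boundary critical exponents of the repulsive δ-potential Bose gas from its wave functions, at arbitrary coupling and density, with no input from conformal field theory or bosonization. The integrated spectral weight for adding or removing $m$ particles at a hard wall grows as $\omega^{m^2/Z^2}$, where $Z$ is the dressed charge. The proof requires that $m/Z$ is not an integer, which always holds for $m=1$. The nonuniversal amplitude is found in closed form and is strictly positive. The estimates are uniform in the length of the wire, because the form factor sum is controlled by a growth process on Young diagrams. As applications we obtain the boundary Green's function and the current through a weak link, with their prefactors.

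## I. INTRODUCTION

A wall changes the critical exponents of a gapless system. In one-dimensional quantum systems the new exponents are predicted by boundary conformal field theory [1] and by the Luttinger liquid with open ends [2,3]. They govern tunneling into the end of a wire and through a strong barrier [4].

Wang, Voit and Pu [5] connected these predictions with the Bethe ansatz. From the finite-size energies of open single-component models they inferred that an operator which adds $\Delta N$ particles and $\Delta I$ units of momentum decays at the boundary as $\tau^{-2x_b}$, with

$$2x_b=2\Delta I+(\Delta N)^2/Z^2 .\tag{1}$$

Their argument leaves several questions open. (i) Conformal invariance is assumed. (ii) Nothing guarantees that the microscopic operator couples to the leading conformal field. (iii) Amplitudes are not determined. (iv) The levels used lie at energies of order $1/L$, whereas a long wire is probed at energies far above its level spacing.

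Later work has addressed such questions mainly in the bulk. Amplitudes for periodic models were obtained from the scaling of form factors [6,7]. The summation in Ref. [6] keeps only states near the Fermi surface and gives them all the same shift function, a step justified by analogy with oscillatory integrals. The full massless series has been constructed assuming its convergence [8]. Finite-size spectra have been proved for the periodic XXZ chain [9], and the Gaussian scaling limit for the six-vertex height function [10]. For the Bose gas with a wall, there are exact correlation functions at infinite repulsion [11] and a weak-coupling analysis of the local spectral density [12].

To our knowledge, a controlled derivation of a boundary exponent of this gas at general coupling is still missing. We give one here, and settle (i)–(iv) for the charged boundary operators.

Section II states the result and collects the tools. Section III treats the Bethe equations. In Section IV we compute the boundary form factors and their uniform asymptotics, and in Section V we sum them. Section VI derives the exponents and the tunneling conductance. Section VII summarizes.

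## II. BOUNDARY OPERATORS AND CONFORMAL TOWERS

The Hamiltonian is

$$H=\int_0^L\left(\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^\dagger\Psi^\dagger\Psi\Psi\right)dx,\qquad c>0,\qquad \Psi(0)=\Psi(L)=0 .\tag{2}$$

Wave functions are defined on the simplex $0<x_1<\dots<x_N<L$. They vanish at $x_1=0$ and $x_N=L$, and obey $(\partial_{j+1}-\partial_j)\psi=c\psi$ at $x_j=x_{j+1}$. The operator $O_m=[\partial_x\Psi(0)]^m$ removes $m$ particles at the wall:

$$(O_m\psi)(x_1,\dots,x_N)=(\partial_1\cdots\partial_m\psi)(0,\dots,0,x_1,\dots,x_N).\tag{3}$$

The normalized eigenstates $|N,Y\rangle$ are labeled by Young diagrams $Y$ with at most $N$ rows (Section III). Let $\omega(Y)$ be the energy above the ground state $|N,\emptyset\rangle$ of the same sector. For a ground state with $N_0=nL+O(1)$ particles, define

$$W^+(Y)=|\langle N_0,\emptyset|O_m|N_0+m,Y\rangle|^2,\qquad W^-(Y)=|\langle N_0-m,Y|O_m|N_0,\emptyset\rangle|^2,\tag{4}$$

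$$\mathcal N^\pm(\omega)=\sum_{\omega(Y)\le\omega}W^\pm(Y),\qquad G^\pm(\tau)=\sum_{\omega(Y)\le\omega_0}W^\pm(Y)e^{-\tau\omega(Y)} .\tag{5}$$

Here $\omega_0>0$ is a sufficiently small fixed cutoff.

Let $\hat K_\pm$ be the operators on $[0,\Lambda]$ with kernels $K_\pm/2\pi$, where

$$K_\pm(u,t)=\frac{2c}{c^2+(u-t)^2}\pm\frac{2c}{c^2+(u+t)^2}.\tag{6}$$

Both kernels are nonnegative there, and both operators have norm less than one. The dressed quantities and the Fermi rapidity $\Lambda$ are defined by

$$Z(u)=1+(\hat K_+Z)(u),\qquad \int_0^\Lambda Z(u)\,du=\pi n,\qquad \varepsilon'(u)=2u+(\hat K_-\varepsilon')(u).\tag{7}$$

We write

$$Z=Z(\Lambda)>1,\qquad v=\varepsilon'(\Lambda)/Z,\qquad \nu_0=m/Z,\qquad \alpha=\nu_0^2 .$$

Let $\sigma$ be the positive measure on $[0,\Lambda]$ that solves $\sigma=\nu_0\delta_\Lambda+\hat K_+\sigma$. Its mass is $\nu_0Z=m$. Put

$$a(u,t)=|(u+ic)^2-t^2|,\qquad w(u)=\exp\int\ln\frac{|u^2-t^2|}{a(u,t)}\,d\sigma(t),\qquad \mathcal E[\sigma]=\iint\ln|u^2-t^2|\,d\sigma\,d\sigma .$$

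In $\mathcal E$ the integrand is set equal to $\ln2\Lambda$ at the single point $u=t=\Lambda$. With $\mathsf G$ the Barnes function, the amplitude is

$$B_m=\frac{2^m(m!)^2\,\mathsf G(1+\nu_0)^2}{(2\pi)^{\nu_0}}\Big(\frac\pi Z\Big)^{\alpha}\left[\frac{\det(1-w\hat K_-)}{\det(1-\hat K_-)}\right]^2\exp\Big\{\mathcal E[\sigma]-\iint\ln a\,d\sigma\,d\sigma+\int\ln[u\,a(u,u)]\,d\sigma\Big\}.\tag{8}$$

Since $a(u,t)\ge|u^2-t^2|$, we have $0\le w\le1$. Hence $\|w\hat K_-\|<1$ and $B_m>0$.

**Theorem.** *Let $c,n>0$ and $m\ge1$, and suppose that $m/Z$ is not an integer.*

*(a) Uniformly as $(k+1)/L\to0$, every diagram with $k$ boxes has $\omega(Y)=(\pi vk/L)[1+o(1)]$, and*

$$\sum_{|Y|=k}W^\pm(Y)=B_mL^{-\alpha}\frac{(\alpha)_k}{k!}\,[1+o(1)],\qquad(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1).\tag{9}$$

*(b) As $\omega\to0$ and $\omega L\to\infty$, in any manner,*

$$\mathcal N^\pm(\omega)=\frac{B_m}{\Gamma(1+\alpha)}\Big(\frac{\omega}{\pi v}\Big)^{\alpha}[1+o(1)].\tag{10}$$

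*(c) As $\tau,L\to\infty$, uniformly in their ratio,*

$$G^\pm(\tau)=B_m\left[L\left(1-e^{-\pi v\tau/L}\right)\right]^{-\alpha}[1+o(1)].\tag{11}$$

*For $G^-$ with $m=1$ the cutoff $\omega_0$ may be removed.*

There is no exceptional coupling for $m=1$. For larger $m$, at most $m-1$ values of $Z$ are excluded.

We need some facts on Young diagrams [13]. A box in row $i$ and column $j$ has content $\kappa=j-i$ and hook length $h$. The number of standard tableaux of shape $Y$ is $\dim Y=k!/\prod h$, where $k=|Y|$. The numbers $\mathsf p(\kappa|Y)=\dim(Y+\square)/[(k+1)\dim Y]$, with $\kappa$ the content of the added box, form a distribution with mean $0$, variance $k$ and Cauchy transform

$$\sum_\kappa\frac{\mathsf p(\kappa|Y)}{u-\kappa}=\frac1u\prod_{\square\in Y}\Big(1-\frac1{(u-\kappa_\square)^2}\Big)^{-1}.\tag{12}$$

For real noninteger $\nu$, put

$$\mathsf p_\nu(\kappa|Y)=\frac{(\nu+\kappa)^2}{\nu^2+k}\,\mathsf p(\kappa|Y),\qquad P_\nu(Y)=\frac{k!}{(\nu^2)_k}\prod_{\square\in Y}\frac{(\nu+\kappa)^2}{h^2}.\tag{13}$$

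The $\mathsf p_\nu$ are transition probabilities. Their product along any standard tableau of shape $Y$ is $P_\nu(Y)/\dim Y$. The probability measure $P_\nu$ is the $z$-measure of Kerov, Olshanski and Vershik.

## III. BETHE ANSATZ SOLUTION

### A. Eigenstates

Gaudin's wave functions [14] are

$$\psi_\lambda=\sum_{p_j=\pm\lambda_j}\prod_j\frac1{2ip_j}\prod_{j<l}\frac{p_j+p_l-ic}{p_j+p_l}\,\phi_p,\qquad\phi_p=\sum_{P\in S_N}\prod_{j<l}\Big(1+\frac{ic}{p_{Pj}-p_{Pl}}\Big)e^{i\sum_j p_{Pj}x_j}.\tag{14}$$

If wave number $p$ stands to the left of $q$, their joint factor is $[(q-ic)^2-p^2]/(q^2-p^2)$, which is even in $p$. Thus, for any $s$, $\psi_\lambda$ is a sum of products of a function $\psi$ of the first $s$ coordinates and a function $\phi$ of the others. We call this the factorization property.

Let $\theta(u,t)=\arctan\frac{u-t}c+\arctan\frac{u+t}c$. The Bethe equations are

$$\xi_\lambda(\lambda_j)=I_j,\qquad \pi\xi_\lambda(u)=Lu+\sum_l\theta(u,\lambda_l)-\arctan\frac{2u}c .\tag{15}$$

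Every set of integers $1\le I_1<\dots<I_N$ gives a unique solution $0<\lambda_1<\dots<\lambda_N$, with energy $\sum\lambda_j^2$. We write $I_{N+1-j}=N+1-j+Y_j$. A box of content $\kappa$ then moves a quantum number from $N+\kappa$ to $N+\kappa+1$.

For repulsive Robin walls, the corresponding Bethe functions form an orthogonal basis (Ref. [15], Theorem 2.1). As the Robin parameters tend to infinity, the quadratic forms increase to the Dirichlet form, so the eigenvalues converge with their multiplicities. The roots converge too, and the limit functions are nonzero by (26) below. Hence (14) and (15) give an orthogonal basis for (2).

For positive rapidities, the Jacobian of the map $\lambda\mapsto(2\pi\xi_\lambda(\lambda_j))_j$ is

$$\mathcal G_{jl}=2\pi\xi'_\lambda(\lambda_j)\delta_{jl}-K_-(\lambda_j,\lambda_l).\tag{16}$$

It is symmetric, its off-diagonal entries are nonpositive, and its row sums are at least $2L$. Any average $\bar{\mathcal G}$ of such matrices therefore has a nonnegative inverse with row and column sums at most $1/2L$. It follows that the energy increases when a box is added. It also follows that any two positive tuples satisfy

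$$\sum_j|\lambda_j-\tilde\lambda_j|\le\frac\pi L\sum_j|\xi_\lambda(\lambda_j)-\xi_{\tilde\lambda}(\tilde\lambda_j)|.\tag{17}$$

### B. Low-lying states

From now on $\mu$ has $M=N+m$ roots with quantum numbers $J_j$, and $\lambda$ has $N$ roots with quantum numbers $I_l$. One of the two is a ground state, and the other carries a diagram $Y$ with $k$ boxes. We put $\delta=(k+1)/L$. All estimates refer to $\delta\to0$. They are uniform in $Y$ and locally uniform in $c$.

Let $\xi_\infty(u)=\int_0^uZ(t)\,dt/\pi$. The trial roots $\xi_\infty^{-1}(j/L)$ satisfy each ground-state equation up to $O(1)$. By (17),

$$\sum_j|\lambda_j-\xi_\infty^{-1}(j/L)|=O(1),\qquad \xi_\lambda=L\xi_\infty+O(1),\tag{18}$$

and likewise for $\mu$. The second estimate holds in the strip $|\mathrm{Im}\,u|\le c/4$, so it also holds for derivatives. In particular, the shift function $F=\xi_\mu-\xi_\lambda$ is odd, analytic and bounded.

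Write $\langle g\rangle=\sum_jg(\mu_j)-\sum_lg(\lambda_l)$. We have $\mu_j=\xi_\mu^{-1}(J_j)$ and $\lambda_l=\xi_\mu^{-1}(I_l+F(\lambda_l))$, and each box changes $\langle g\rangle$ by $O(1/L)$. Expanding in $F$ gives, for $g$ of class $C^2$,

$$\langle g\rangle=mg(\Lambda)-\int_0^\Lambda Fg'\,du+O(\delta\|g\|_{C^2}).\tag{19}$$

Apply this to $\pi F(u)=\langle\theta(u,\cdot)\rangle$. We find $(1-\hat K_-)F=m\theta(\cdot,\Lambda)/\pi+O(\delta)$. Thus $F=F_\infty+O(\delta)$, where $F_\infty$ solves this equation without the error.

The measure $[m-F_\infty(\Lambda)]\delta_\Lambda+F_\infty'du$ has mass $m$, and $F'_\infty$ is its image under $\hat K_+$. It is therefore $\sigma$. This gives $F_\infty'>0$, $m-F_\infty(\Lambda)=\nu_0$ and

$$\langle g\rangle=\int g\,d\sigma+O(\delta\|g\|_{C^2}).\tag{20}$$

Adding a box that raises the $j$th quantum number changes the roots from $\lambda$ to $\tilde\lambda$ and the energy by $2\pi[\bar{\mathcal G}^{-1}(\lambda+\tilde\lambda)]_j$. By (7) and (18), $\bar{\mathcal G}$ maps the vector $\varepsilon'(\lambda_l)/[2LZ(\lambda_l)]$ to $2\lambda_l+O(\delta)$. Since $\lambda_j=\Lambda+O(\delta)$, each box costs $(\pi v/L)[1+O(\delta)]$. This proves the energy statement in (a).

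The exponent of a form factor will depend on the state through

$$f(z)=F\big(\xi_\lambda^{-1}(Nz)\big),\qquad\nu(Y)=m-f(1)=\nu_0+O(\delta).\tag{21}$$

The function $f$ is odd and increasing, with bounded derivatives. We need the continuity of $\nu(Y)$ in a weak sense. For nonempty diagrams of any size, define

$$\Phi_Y(\zeta)=\sum_{\square\in Y}\frac1{|Y|\zeta-\kappa},\qquad d(Y,\tilde Y)=\oint_{|\zeta|=2}|\Phi_Y-\Phi_{\tilde Y}|\,|d\zeta| .\tag{22}$$

Then, for $|Y|=|\tilde Y|=k$,

$$|\nu(Y)-\nu(\tilde Y)|\le C\delta\,d(Y,\tilde Y).\tag{23}$$

To prove this, let $\xi$ be the counting function of the state $Y$, which has $N'$ particles. Take $\hat\lambda_j=\xi^{-1}(\tilde I_j)$ as trial roots for $\tilde Y$. Then

$$\xi_{\hat\lambda}(u)-\xi(u)=\sum_{\square\in\tilde Y}g_u(\kappa)-\sum_{\square\in Y}g_u(\kappa),\qquad \pi g_u(\kappa)=\theta\big(u,\xi^{-1}(N'+\kappa+1)\big)-\theta\big(u,\xi^{-1}(N'+\kappa)\big).$$

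The function $g_u$ is analytic and $O(1/L)$ for $|\kappa|\le2k$. By Cauchy's formula the difference is $O(\delta d)$. By (17), the true roots of $\tilde Y$ lie within total distance $O(\delta d)$ of $\hat\lambda$. So the two counting functions differ by $O(\delta d)$, which gives (23).

## IV. BOUNDARY FORM FACTORS

### A. Determinant formula

The formulas below are of the Slavnov–Tsuchiya type [16]. Scalar products and norms of this type are known for open spin chains [17] and have recently been studied for open particle models [18]. Powers of the bulk field were treated in Ref. [19]. We give a direct proof of the case needed here.

Let $Q_\mu(u)=\prod_j(u^2-\mu_j^2)$ and let $\Delta$ be the Vandermonde product. Integrals of exponentials over cones are defined by analytic continuation:

$$\int_{0<x_1<\dots<x_N}e^{ip\cdot x}dx=\prod_j\frac{i}{p_j+\dots+p_N}.$$

Green's formula holds for them term by term. For generic $p$ and $\mu$ we claim that

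$$\int_{0<x_1<\dots<x_N}\phi_p\,O_m\psi_\mu\,dx=\frac{m!\,\prod_lQ_\mu(p_l+ic)}{\Delta(\mu^2)\prod_{l<l'}(p_l-p_{l'})(p_l+p_{l'}+ic)}\det\left[\mu_j^{2s}\,\Big|\,\frac1{(\mu_j^2-p_l^2)[(p_l+ic)^2-\mu_j^2]}\right].\tag{24}$$

The rows are $j=1,\dots,M$. The columns are $s=0,\dots,m-1$, followed by $l=1,\dots,N$.

We use induction on $N$. For $N=0$, the left side is invariant under signed permutations of $\mu$, so its apparent poles cancel. It is bounded when $\mu$ is scaled to infinity. It is therefore a constant, equal to its limit $m!$.

For $N\ge1$, both sides are rational in $p_N$ and vanish at infinity. On the right, subtracting the polynomial columns makes the last column $O(p_N^{-2m-4})$, so the whole expression is $O(p_N^{-2})$. Its only poles are $p_N=\pm\mu_j$, because two columns coincide when $p_l=p_{l'}$ or $p_l+p_{l'}+ic=0$.

On the left, the poles at $p_l=p_{l'}$ cancel by symmetry. The other poles occur when the last $s$ coordinates have zero total wave number. By factorization, the residue contains an integral of $\phi_{p'}\phi_{q'}$ over their relative coordinates. For $s\ge2$ these two functions obey the same boundary conditions and generically have different energies, so Green's formula makes the integral vanish.

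Only $s=1$ remains. At $p_N=-q$, with $q=\pm\mu_M$, each side has residue

$$\frac1{2q}\prod_{l<N}\frac{p_l+q+ic}{p_l+q}\prod_{j<M}\frac{(q-ic)^2-\mu_j^2}{q^2-\mu_j^2}$$

times its own value with $p_N$ and $\mu_M$ deleted. By symmetry in $\mu$, this proves (24).

Now let $\mu$ solve (15). These equations say that $e^{iL\sum p_j}\prod_{j<l}(p_j+p_l-ic)/(p_j+p_l+ic)$ is the same for all choices $p_j=\pm\mu_j$. This number equals its inverse. Equation (14) then gives $\psi_\mu(\bar x)=\pm\psi_\mu(x)$, where $\bar x$ is the configuration reflected in the middle of the box.

For generic real $\lambda$, let $\mathcal S$ be the integral of $\psi_\lambda(x)(O_m\psi_\mu)(\bar x)$ over the simplex. When $\lambda$ also solves (15), this is the form factor, up to sign and normalization. By Brion's formula [20], $\mathcal S$ is the sum of the integrals over the tangent cones at the vertices $(0,\dots,0,L,\dots,L)$.

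Up to sign, $(O_m\psi_\mu)(\bar x)$ is a derivative of $\psi_\mu$ in its last $m$ variables at $L$. At a vertex with $s\ge1$ zeros, each term therefore contains a half-line integral of two $s$-particle functions $\psi_{\lambda'}\psi_{\mu'}$. This vanishes by Green's formula. At the last vertex we use $\phi_p(\bar x)=e^{iL\sum p_l}\phi_{-p}(x)$ and (24). The factors $p_l+p_{l'}-ic$ cancel, and the sum over signs can be done column by column:

$$\mathcal S=\pm m!\,\frac{\det[\mu_j^{2s}\,|\,\Omega_j(\lambda_l)]}{\Delta(\mu^2)\Delta(\lambda^2)},\qquad\Omega_j(u)=\frac{\mathrm{Im}\big\{e^{iLu}\prod_{j'\ne j}[(u-ic)^2-\mu_{j'}^2]\big\}}{u(u^2-\mu_j^2)} .\tag{25}$$

For a solution of (15), the numbers $R_l^\lambda=e^{iL\lambda_l}\prod_{l'\ne l}[(\lambda_l-ic)^2-\lambda_{l'}^2]$ are real. We also use

$$\frac{-ic(2u-ic)}{(u^2-t^2)[(u-ic)^2-t^2]}=\frac1{u^2-t^2}-\frac1{(u-ic)^2-t^2},\qquad\mathrm{Im}\frac1{(u-ic)^2-t^2}=\frac{K_-(u,t)}{4t}.$$

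Taking $m=0$ and $\lambda\to\mu$ gives $\Omega_j(\mu_l)=R^\mu_l\mathcal G_{jl}/(4\mu_j\mu_l)$. Hence

$$\|\psi_\mu\|^2=\frac{\det\mathcal G}{\Delta(\mu^2)^2}\prod_j\frac{|R^\mu_j|}{4\mu_j^2}.\tag{26}$$

Next take $m\ge1$, with both sets solving (15). We may assume that no $F(\lambda_l)$ is an integer, so that $\mu_j\ne\lambda_l$. Indeed, $F(\lambda_l)$ is analytic in $c$ and behaves as $2m\lambda_l/\pi c$ for large $c$. The exceptional couplings are thus isolated, and our estimates extend to them by continuity.

Put $r=Q_\mu/Q_\lambda$ and $b(u)=[r(u-ic)-r(u+ic)]/2i$. For real $u$ the phase of $r(u+ic)$ is $\pi[m-F(u)]$, so

$$b(u)=(-1)^m|r(u+ic)|\sin\pi F(u).$$

The entries of (25) become

$$\Omega_j(\lambda_l)=\frac{R^\lambda_l}{\lambda_l}\left[\frac{b(\lambda_l)}{\lambda_l^2-\mu_j^2}-\mathrm{Im}\frac{r(\lambda_l-ic)}{(\lambda_l-ic)^2-\mu_j^2}\right].$$

Expand $r(u)/(u^2-\mu_j^2)$ in partial fractions of $u^2$. The polynomial part has degree less than $m$ in $\mu_j^2$ and drops out of the determinant. What remains is a Cauchy–Vandermonde determinant times

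$$\prod_l\frac{R^\lambda_lb(\lambda_l)}{\lambda_l}\ \det[\delta_{jl}-K_-(\lambda_j,\lambda_l)\varrho_l],\qquad\varrho_l=\frac{\mathrm{Res}_{\lambda_l}r}{2b(\lambda_l)} .$$

Dividing its square by the norms, we obtain the exact formula

$$W=(m!)^2\,e^{\langle\ln a(u,u)\rangle-\langle\langle\ln a\rangle\rangle}\,\frac{\det[\delta_{jl}-K_-(\lambda_j,\lambda_l)\varrho_l]^2}{\mathcal D_\mu\mathcal D_\lambda}\;\mathcal C,\tag{27}$$

$$\mathcal C=\Pi(\mu,\lambda)\prod_j\frac{2\mu_j^2}{\pi\xi_\mu'(\mu_j)}\prod_l\frac{2\sin^2\pi F(\lambda_l)}{\pi\xi_\lambda'(\lambda_l)},\qquad\Pi(\mu,\lambda)=\frac{\Delta(\mu^2)^2\Delta(\lambda^2)^2}{\prod_{j,l}(\mu_j^2-\lambda_l^2)^2}.\tag{28}$$

Here $\mathcal D_\lambda=\det\mathcal G/\prod_l2\pi\xi'_\lambda(\lambda_l)$, and $\langle\langle\cdot\rangle\rangle$ applies $\langle\cdot\rangle$ in both variables.

### B. The regular factors

The exponential in (27) converges by (20). Both $\mathcal D_\mu$ and $\mathcal D_\lambda$ tend to $\det(1-\hat K_-)$ by (18). The remaining determinant needs more care, because the individual $\varrho_l$ near the Fermi point depend strongly on $Y$.

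By (20), $r$ converges off $[-\Lambda,\Lambda]$ to $r_\infty(u)=\exp\int[\ln(u-t)+\ln(u+t)]\,d\sigma(t)$. On that interval, $r_\infty(u+i0)$ has phase $\pi[m-F_\infty(u)]$. For even analytic $g$ and a thin fixed contour around the interval,

$$\sum_l\varrho_lg(\lambda_l)=\frac14\left[\oint\frac{du}{2\pi i}\frac{rg}b-\sum_{u_*}\frac{r(u_*)g(u_*)}{b'(u_*)}\right].\tag{29}$$

The $u_*$ are the points inside the contour where $F$ is an integer. They are simple zeros of $b$ because $F_\infty'>0$. They converge to interior points $u_*^\infty$ because $\nu_0$ is not an integer.

We show that $r(u_*)\to r_\infty(u_*^\infty+i0)$. In a small fixed disk centered at $u_*^\infty$ there are no holes, so $\tilde r=r\sin\pi\xi_\lambda/\sin\pi\xi_\mu$ is holomorphic there. In the upper half of the disk it converges to $r_\infty e^{i\pi F_\infty}$.

The numbers of $\mu$'s and of $\lambda$'s below $t$ differ by $O(1)$ for $t$ away from $\Lambda$. By (18), this difference has a bounded $L^1$ norm on $[0,\Lambda+1]$. Integration by parts then gives $|r|\le C|\mathrm{Im}\,u|^{-C}$ on the disk. The ratio of sines is at most $C/|\mathrm{Im}\,u|$.

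Multiply $\tilde r$ by a fixed polynomial with high-order zeros at the two real points of the boundary circle. The maximum principle shows that $\tilde r$ is locally bounded, so it converges in the whole disk by Vitali's theorem. At $u_*$ the ratio of sines is $(-1)^{F(u_*)}$, or $1+O(1/L)$ if $u_*=0$. The claim follows.

Now pass to the limit in (29) and shrink the contour. The half-residues at the $u_*^\infty$ cancel the second sum, and $\sin\pi F_\infty$ cancels between $b$ and the jump of $r_\infty$. Since $w(u)=|r_\infty(u+i0)/r_\infty(u+ic)|$, the limit is $\int_0^\Lambda wg\,du/2\pi$.

The convergence is uniform for $g$ bounded in a fixed neighborhood of the interval. The minors $\det K_-(u_j,u_l)$ are even and analytic in each variable. Hadamard's bound therefore lets us take the limit term by term in the Fredholm series. The determinant in (27) tends to $\det(1-w\hat K_-)$.

### C. The singular factor

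Let $z(u)=\xi_\mu(u)/N$. The function $\beta(u,t)=\ln\{(u^2-t^2)/[z(u)^2-z(t)^2]\}$ is smooth, with $\beta(u,u)=\ln(u/zz')$. Changing variables in (28) gives

$$\mathcal C=N^{-2m^2-m}\,e^{\langle\langle\beta\rangle\rangle+\langle\ln(u/z)\rangle}\prod_l\frac{\xi_\mu'(\lambda_l)}{\xi_\lambda'(\lambda_l)}\;D,\tag{30}$$

$$D=\Pi(J,y)\prod_j\frac{2J_j^2}\pi\prod_l\frac{2\sin^2\pi y_l}\pi,\qquad y_l=\varphi(I_l),\quad\varphi(s)=s+f(s/N).\tag{31}$$

The product in (30) tends to $e^{F_\infty(\Lambda)}=e^{m-\nu_0}$. We now hold fixed the function $f$ of the actual state, together with $\nu=\nu(Y)$, and regard $D$ as a function of the quantum numbers. For $J=(1,\dots,M)$,

$$D=\text{const}\cdot\Delta(y^2)^2\prod_l\frac{y_l^2}{\Gamma(M+1-y_l)^2\,\Gamma(M+1+y_l)^2}.\tag{32}$$

*The empty diagram.* At $y_l=l$, Eq. (31) reduces to

$$D^0=\prod_{N<j<j'\le M}(j'^2-j^2)^2\prod_{N<j\le M}\frac{2j^2}\pi\sim2^{m^2}\pi^{-m}N^{m^2+m}\mathsf G(1+m)^2 .$$

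Let $l,l'$ run from $-N$ to $N$, and put $f_l=f(l/N)$ and $A_l=N+1-l$. Then (32) gives

$$\ln\frac{D(\emptyset)}{D^0}=\frac12\sum_{l\ne l'}\ln\Big(1+\frac{f_l-f_{l'}}{l-l'}\Big)-\sum_{l>0}\ln\Big(1+\frac{f_l}l\Big)-2\sum_l\ln\frac{\Gamma(A_l+m-f_l)}{\Gamma(A_l+m)}.\tag{33}$$

The arguments in the first two sums are $1+O(1/N)$. The linear part of the first term is $-2\sum_lf_l\gamma(A_l)$, where $\gamma=\Gamma'/\Gamma$. It combines with the last term to give

$$-2\sum_l[\chi(A_l,m-f_l)-\chi(A_l,m)],\qquad\chi(A,g)=\ln\Gamma(A+g)-\ln\Gamma(A)-g\gamma(A).$$

Here $\partial_g\chi=g/A+O(A^{-2})$. The asymptotics of the Barnes function gives

$$\sum_{A=1}^{A_0}\chi(A,g)=\frac{g^2}2\ln A_0+\frac g2\ln\frac{2\pi}e-\ln\mathsf G(1+g)+o(1).$$

Adding and subtracting $\chi(A_l,\nu)$ leaves only Riemann sums, and we find

$$D(\emptyset)=D^0\,(2N)^{m^2-\nu^2}\Big(\frac{2\pi}e\Big)^{m-\nu}\frac{\mathsf G(1+\nu)^2}{\mathsf G(1+m)^2}\,e^{\mathcal I+o(1)},\tag{34}$$

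$$\mathcal I=-\frac14\iint_{[-1,1]^2}\Big[\frac{f(z)-f(z')}{z-z'}\Big]^2dz\,dz'-\int_{-1}^1\frac{(m-f)^2-\nu^2}{1-z}\,dz-\int_0^1\frac fz\,dz .$$

Integrate by parts, using $(z-z')^{-2}=\partial_z\partial_{z'}\ln|z-z'|$. This yields

$$\mathcal I=\mathcal E[\sigma_f]+\int\ln z\,d\sigma_f-(2m^2-\nu^2)\ln2,$$

where $\sigma_f=\nu\delta_1+f'dz$ on $[0,1]$, and $\Lambda$ is replaced by $1$ in the definition of $\mathcal E$.

The measure $\sigma_f$ tends to the image of $\sigma$ under $z$. Hence $\mathcal E[\sigma_f]+\langle\langle\beta\rangle\rangle=\mathcal E[\sigma]-\alpha\ln z'(\Lambda)+o(1)$, with $Nz'(\Lambda)\sim LZ/\pi$. Collecting (27), (30) and (34), we get

$$W=B_mL^{-\nu^2}\frac{D(Y)}{D(\emptyset)}[1+o(1)].$$

*Adding boxes.* Let a box of content $\kappa$ move a quantum number from $s$ to $s+1$. We write $\simeq$ for equality up to a factor $\exp O\big(N^{-1}\ln\frac N{1+|\kappa|}\big)$.

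The hook-content formula gives $\Delta(I)/\Delta(1,\dots,N)=\prod_\square(N+\kappa)/h$. One move multiplies $\prod_{l<l'}(I_l+I_{l'})\prod_lI_l$ by a factor $\simeq(2N+\kappa)/(N+\kappa)$, because $\sum_l(s+I_l)^{-1}=\ln(1+N/s)+O(1/N)$. Together these contribute $(2N+\kappa)/h$ per box. The same holds for $J$.

For $W^-$ we use (32), with $s=N+\kappa$. Replacing $I$ by $y$ in $\Delta(y^2)\prod y_l$ changes the effect of a move by $1+O(1/N)$, since the logarithms of the divided differences of $\varphi$ have derivatives $O(N^{-2})$. Write $\varphi(s+1)-\varphi(s)=1+\eta$, with $\eta=O(1/N)$. The number $q=M-\varphi(s)=\nu-\kappa+O(|\kappa|/N)$ stays away from the integers. Hence $\gamma(q)=\ln(1+|\kappa|)+O(1)$, and the two Gamma functions contribute

$$\frac{q\,\Gamma(q)}{\Gamma(q-\eta)}\,(2N+\kappa)^{-1-\eta}\,[1+O(1/N)]\simeq\frac{\nu-\kappa}{2N+\kappa}.$$

For $W^+$ we use (31), with $s=M+\kappa$. The denominator of $\Pi$ contributes the square of

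$$\prod_{l=1}^N\frac{s^2-\varphi(l)^2}{(s+1)^2-\varphi(l)^2}=\frac{s+1}s\,\frac{s-\varphi(N)}{s+1+\varphi(N)}\prod_{l=1-N}^N\Big(1+\frac{f_l-f_{l-1}}{s+1-l-f_l}\Big).$$

Here $s-\varphi(N)=\nu+\kappa$. Put $j=s+1-l$. The denominators in the last product are at least a constant times $1+|j|$ in modulus, since $f_l$ is close to $m-\nu_0$ whenever $j$ is bounded. For $j\neq0$, the logarithm of the factor is $N^{-1}[f'(s/N)/j+O(N^{-1}+j^{-2})]$. The sum of $1/j$ over the nonzero $j$ between $m+\kappa+1$ and $2N+m+\kappa$ is $\ln[N/(1+|\kappa|)]+O(1)$. So the whole expression is $\simeq(\nu+\kappa)/(2N+\kappa)$.

We have proved the uniform formula

$$W^\pm(Y)=B_mL^{-\nu(Y)^2}\prod_{\square\in Y}\frac{[\nu(Y)\pm\kappa]^2}{h^2}\;e^{X(Y)},\qquad|X(Y)|\le o(1)+C\delta\,S(Y),\tag{35}$$

where

$$S(Y)=\frac1k\sum_{\square\in Y}\ln\frac k{1+|\kappa|}\ge0,\qquad S(\emptyset)=0 .$$

## V. SUMMATION OF THE TOWER

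With $\nu$ constant and $X=0$, the sum of (35) is the critical sum of Ref. [6]. Neither replacement can be made term by term. At fixed $\omega$ the difference $\nu(Y)-\nu_0$ need not vanish as $L\to\infty$, and it multiplies $\ln L$. The quantity $S(Y)$ is also unbounded. We handle both by growing $Y$ box by box, adjusting the parameter to the part already grown.

**Lemma.** *Let $\bar\nu_0$ be real and not an integer. Suppose that $\nu$ and $X$ are real functions on the diagrams with $k\ge1$ boxes, with*

$$|\nu-\bar\nu_0|\le\epsilon,\qquad|\nu(Y)-\nu(\tilde Y)|\le\epsilon\,d(Y,\tilde Y),\qquad|X|\le\epsilon(1+S).$$

*Then, for small $\epsilon$ and uniformly in $k$,*

$$\sum_{|Y|=k}P_{\nu(Y)}(Y)\,e^{X(Y)}=1+O(\epsilon).\tag{36}$$

*Proof.* For a diagram $Y_s$ with $1\le s\le k$ boxes, let $\bar\nu(Y_s)$ be the value of $\nu$ at a diagram with $k$ boxes that is nearest to $Y_s$ in the distance $d$. The triangle inequality gives

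$$|\bar\nu(Y_s)-\nu(Y)|\le2\epsilon\,d(Y_s,Y)\qquad\text{for all }|Y|=k .$$

Grow a random tableau $Y_1\subset\dots\subset Y_k=Y$ with the transition probabilities $\mathsf p_{\bar\nu(Y_s)}(\kappa_{s+1}|Y_s)$. By (13), the sum in (36) equals $\mathsf Ee^{\mathcal R}$, where

$$\mathcal R=X(Y)+\sum_{s=2}^k\ln\frac{\mathsf p_{\nu(Y)}(\kappa_s|Y_{s-1})}{\mathsf p_{\bar\nu(Y_{s-1})}(\kappa_s|Y_{s-1})} .$$

Since $|\partial_\nu\ln\mathsf p_\nu|\le C/(1+|\kappa_s|)$,

$$|\mathcal R|\le\epsilon(1+S)+C\epsilon\sum_{s=2}^k\frac{d(Y_{s-1},Y)}{1+|\kappa_s|}.\tag{37}$$

For $q=1,2$ we use the norms $\|V\|_q=\inf\{t:\mathsf E\exp(|V|^q/t^q)\le2\}$. It suffices to show that $\|\mathcal R\|_1\le C\epsilon$, because Jensen's inequality then gives $|\mathsf Ee^{\mathcal R}-1|\le2^{C\epsilon}-1$.

*Step 1: the main diagonal.* Let $\rho_s$ be the number of boxes of content zero in $Y_s$, with $\rho_s=\rho_k$ for $s>k$. No other diagonal of $Y_s$ is longer, and $\rho_s\le\sqrt s$. By (13), the conditional probability of $\kappa_s=0$ is at most $C/s$. Thus $\mathsf Ee^{\rho_s}\le Cs^C$ and $\|\rho_s\|_1\le C(1+\ln s)$.

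*Step 2: concentration.* Let $|\zeta|\le2$ lie at distance at least $\eta$ from $[-1,1]$, where $0<\eta\le1$. Put $\Phi_s=\Phi_{Y_s}(\zeta)$, $u=s\zeta$ and $\Sigma=\sum_{\square\in Y_s}(u-\kappa)^{-2}=O(s^{-1}\eta^{-2})$. Then

$$\Phi_{s+1}-\Phi_s=\frac1{u-\kappa_{s+1}}-\zeta\Sigma+O(s^{-2}\eta^{-3})=O(s^{-1}\eta^{-2}).$$

If $s\eta^2\ge2$, the transform (12) equals $g(u)=u^{-1}[1+\Sigma+O(s^{-2}\eta^{-4})]$. Hence

$$\mathsf E\Big[\frac1{u-\kappa_{s+1}}\,\Big|\,Y_s\Big]=\frac{(u+\bar\nu)^2g(u)-u-2\bar\nu}{s+\bar\nu^2}=\zeta\Sigma+O(s^{-2}\eta^{-4}).$$

So the drift of $\Phi_s$ is $O(s^{-2}\eta^{-4})$. For $s\eta^2<2$ this already follows from the bound on the increment. The maximal Azuma–Hoeffding inequality now gives

$$\Big\|\max_{s_0\le s\le k}|\Phi_s-\Phi_k|\,\Big\|_2\le C\big(\eta^{-2}s_0^{-1/2}+\eta^{-4}s_0^{-1}\big).\tag{38}$$

*Step 3: the sum in (37).* Put $d_j=\max_{s\ge2^j}d(Y_s,Y)$. Integrating (38) over $|\zeta|=2$ gives $\|d_j^2\|_1\le C2^{-j}$. With $\rho=\rho_{2^{j+1}}$, the terms with $2^j<s\le2^{j+1}$ contribute at most

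$$C(j+1)\,d_j\,\rho\le C(j+1)\big[2^{-j/4}\rho+2^{3j/4+1}d_j^2\big].$$

The norm of this is at most $C(j+1)^22^{-j/4}$, which is summable in $j$.

*Step 4: the term $S$.* The fraction of boxes of $Y$ with $|\kappa|\le\eta k$ is at most $2\eta|\mathrm{Im}\,\Phi_k(i\eta)|$. Therefore

$$S\le\sum_{j:\,2^j\le k}2^{1-j}\,|\mathrm{Im}\,\Phi_k(i2^{-j})| .$$

For $\eta=2^{-j}$, take $s=\min(k,16^j)$. By (38), $\|\Phi_k-\Phi_s\|_1\le C$. Since $s\eta\ge1$,

$$|\mathrm{Im}\,\Phi_s(i\eta)|\le\rho_s\sum_{\kappa\in\mathbb Z}\frac{s\eta}{s^2\eta^2+\kappa^2}\le(\pi+1)\rho_s .$$

Hence $\|S\|_1\le C\sum_j2^{-j}(j+1)\le C$. This proves the lemma. ∎

We now prove (9). For $k=0$ it follows from (21) and (35). For $k\ge1$, Eq. (35) reads

$$W^\pm=B_mL^{-\nu^2}\frac{(\nu^2)_k}{k!}\,P_{\pm\nu}(Y)\,e^X .$$

The logarithmic derivative of $L^{-\nu^2}(\nu^2)_k$ with respect to $\nu$ is $O(\ln\delta^{-1})$. By (21), replacing $\nu$ by $\nu_0$ in this factor costs only $\exp O(\delta\ln\delta^{-1})$. By (21), (23) and (35), the lemma applies to $\pm\nu$ with $\epsilon=o(1)$. This completes the proof of (a).

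## VI. BOUNDARY EXPONENTS AND TUNNELING CONDUCTANCE

### A. The spectral weight and the Green's function

Fix a small $\eta>0$ and let $k_\pm=(1\pm\eta)\omega L/\pi v$. In the regime of (b), every diagram with at most $k_-$ boxes has $\omega(Y)\le\omega$. Every diagram with more than $k_+$ boxes contains one with $\lfloor k_+\rfloor$ boxes, so $\omega(Y)>\omega$ by the monotonicity of the energy. Since

$$\sum_{k\le k_0}\frac{(\alpha)_k}{k!}\sim\frac{k_0^\alpha}{\Gamma(1+\alpha)},$$

Eq. (10) follows from (9) on letting $\eta\to0$.

For (c), split the sum at $k=\eta L$. Below this level, the relative errors in the level weights and the energies vanish as $L\to\infty$ and $\eta\to0$. The series $\sum_k(\alpha)_kx^k/k!=(1-x)^{-\alpha}$ then gives (11), up to a tail that is exponentially small in $\tau$.

The other states have $\omega(Y)\ge\pi v\eta/2$. Their total weight below $\omega_0$ is bounded by (9), so their contribution is also exponentially small in $\tau$. The main term is at least $B_m(\pi v\tau)^{-\alpha}$. Letting $\tau,L\to\infty$ and then $\eta\to0$ proves (11).

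For $m=1$, completeness and the virial identity in the box give

$$\sum_YW^-(Y)=\|O_1|N_0,\emptyset\rangle\|^2=(2E_{\rm kin}+E_{\rm int})/L=O(1).$$

So the same argument works without a cutoff, and the theorem is proved.

For $1\ll\tau\ll L$, Eq. (11) becomes $G^\pm(\tau)\sim B_m(\pi v\tau)^{-m^2/Z^2}$. This is (1) with $|\Delta N|=m$ and $\Delta I=0$. Each time derivative of $O_m$, with energies counted from threshold, multiplies the weights by $\omega(Y)^2$ and raises the exponent by two. This gives the term $2\Delta I$.

For $\tau$ of order $L$, multiplying (11) by $e^{-\pi v\alpha\tau/2L}$ gives $B_m[2L\sinh(\pi v\tau/2L)]^{-\alpha}$. This is the boundary two-point function of conformal field theory on a strip, obtained here as a consequence of the dynamics.

As a check, let $m=1$ and $c\to\infty$. Then $Z\to1$ and $\sigma\to\delta_\Lambda$, and (8) gives $B_1\to2\Lambda^2$. This agrees with the weight $2\Lambda^2/L$ of a free-fermion standing wave at the Fermi point.

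### B. The tunneling conductance

Join two identical wires at their ends by the term $-V(O_m^\dagger\otimes O_m+\text{H.c.})$. Let $U$ be the energy gained in a transfer of $m$ particles, counted from threshold. At zero temperature and to order $V^2$, the golden rule gives the particle current $\mathcal J$ through

$$\int_0^U\mathcal J(U')\,dU'=2\pi mV^2\int_{[0,U]}\mathcal N^+(U-\omega)\,d\mathcal N^-(\omega).$$

We insert (10). The ends of the range are negligible because $\mathcal N^\pm$ are monotone. For $U\to0$ and $UL\to\infty$,

$$\int_0^U\mathcal J(U')\,dU'=\frac{2\pi mV^2B_m^2}{\Gamma(1+2\alpha)}\Big(\frac U{\pi v}\Big)^{2\alpha}[1+o(1)].\tag{39}$$

In this integrated sense, the conductance $\mathcal J/U$ has the exponent $2m^2/Z^2-2$, and its prefactor is fixed by (8). For $m=1$ this agrees with Ref. [4] and with the relation $\theta=2(\eta_\perp-1)$ of Ref. [5]. The last member of that relation, printed as $1/Z^2-2$ in the arXiv version, should read $2/Z^2-2$.

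## VII. SUMMARY

For the hard-wall Bose gas we have proved the boundary exponents $m^2/Z^2$ from the microscopic Hamiltonian, and determined the amplitudes that conformal arguments leave open. The proof gives the weight of every level of the conformal tower up to $k=o(L)$. It therefore applies at energies far above the level spacing. The main new step is the summation lemma, which uses only the continuity of the shift function in the state and does not refer to the model.

Several parts of the broader picture of Ref. [5] are not proved here: neutral operators, integer values of $m/Z$, finite temperature, and the lattice and multicomponent models. We also have not shown that $\mathcal N^\pm(\omega)$ has a unique limit as $L\to\infty$ at fixed $\omega$. Since the estimates are uniform, every limit point obeys (10).
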